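\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\mathrm{d}}

\title{Collective Upkeep with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many membership tiers are needed to maintain a public good with in-kind contributions from privately informed agents. Madsen and Shmaya showed that two suffice when the good is either working or broken and repairs have constant returns. We allow any finite set of states and any continuous technology. If contributions can be made in $m$ states, then $m+1$ tiers suffice under constant returns, and $m+d+2$ suffice if returns are nonconstant in $d\ge1$ of them. Both bounds are exact for all $m$ and $d$: with one tier fewer, the designer can lose almost all welfare. If the good retains some value when neglected and cost-benefit ratios are bounded, the worst-case loss from offering only $k$ tiers is of order exactly $1/k$, however many states there are.
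\end{abstract}

\section{Introduction}

Many shared resources are maintained by the people who use them. A recommender system, for instance, stays informative only if some users try unfamiliar products \citep{KMP,CH}. When users know their own costs and cannot be paid, the operator must reward contributions with access to the resource itself.

\citet{MS}, hereafter MS, model such a resource as a machine which alternates between working and broken, and which is repaired at a rate proportional to aggregate contributions. Their main result (MS, Theorem 2) is that a utilitarian designer needs at most two membership tiers. They take it to suggest that platforms can do well with a few user settings. But a product catalog goes stale gradually, and the returns to exploring it need not be constant. The two-tier theorem does not cover either feature.

In this paper we drop both restrictions (Section~\ref{sec:model}). The machine moves among finitely many states of differing quality, at rates which depend on contributions in any continuous way. This creates a difficulty which is absent when there is one broken state. An agent cares only about how much he contributes, whereas the designer also cares about the states in which he does so.

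We resolve the difficulty by showing that every screening mechanism is weakly Pareto dominated by a \emph{price mechanism} (Section~\ref{sec:prices}). Such a mechanism calls on everyone to contribute and sells exemptions at state-dependent prices, which are paid by giving up access. All participation and incentive constraints then reduce to one inequality: the average price cannot exceed the average quality of the machine.

Our main result gives the exact number of tiers required (Section~\ref{sec:tiers}). If contributions can be made in $m$ states, and enter the transition rates nonlinearly in $d$ of them, that number is
\begin{equation}\label{eq:T}
T(m,d)=\begin{cases}m+1,&d=0,\\ m+d+2,&d\ge1.\end{cases}
\end{equation}
Some optimal mechanism always has at most $T(m,d)$ tiers, and no smaller number guarantees any positive share of optimal welfare. The bound of MS is $T(1,0)=2$. Even with two states, a nonlinear repair rate can raise the requirement to four.

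Small menus nonetheless perform well under two conditions which do not restrict the number of states (Section~\ref{sec:few}). If a neglected machine has positive average quality and cost-benefit ratios are bounded, then $k$ tiers can give \emph{every} type a share $1-O(1/k)$ of his payoff under an optimal mechanism. This rate cannot be improved.

Finally, we apply the results to a catalog of $m$ products which go stale independently (Section~\ref{sec:interp}). For one fixed, smooth distribution of costs, exactly $m+1$ tiers are needed for every $m$.

\section{Model}\label{sec:model}

\subsection{Setting}

Preferences are those of MS. There is a unit mass of agents, whose types $\theta$ have distribution $\lambda$ on a Borel space $\Theta$. An agent with long-run usage $R$ and long-run contribution $P$ obtains $R\,u(\theta)-P\,c(\theta)$, where $u,c>0$ are integrable. We write
\[
\omega(\theta)=\frac{c(\theta)}{u(\theta)},\qquad F(w)=\lambda(\omega\le w),\qquad \bar u=\int u\,\td\lambda .
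\]
Thus $\omega$ is the amount of access an agent would give up to avoid one unit of contribution. We impose no regularity on $F$.

The machine has a finite set of states. In state $s$ its services have \emph{quality} $g_s\ge0$, and usage is measured in quality-weighted time. In an \emph{active} state each agent can contribute at any rate in $[0,1]$, while in an \emph{idle} state no one can contribute. When the aggregate contribution is $x$, the machine jumps from $s$ to $s'\ne s$ at a rate $q(s,s'\mid x)\ge0$ which is continuous in $x$. We set $q(s,s\mid x)=-\sum_{s'\ne s}q(s,s'\mid x)$.

An active state is \emph{linear} if all rates out of it are affine in $x$, and \emph{nonlinear} otherwise. Linear states allow for both repair, which speeds up good transitions, and prevention, which slows down bad ones. Throughout, $m\ge1$ is the number of active states and $d\le m$ is the number of nonlinear ones.

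\subsection{Design problem}

A \emph{situation} is a pair $(s,x)$ with $x\in[0,1]$, where $x=0$ if $s$ is idle. A \emph{mechanism} consists of a long-run distribution $\eta$ over situations, measurable contribution rates $p(\theta,s,x)\in[0,1]$ which vanish in idle states, and measurable usage levels $R(\theta)\ge0$. Let $G=\E_\eta[g_s]$ be average quality and $P(\theta)=\E_\eta[p(\theta,s,x)]$ be type $\theta$'s contribution. The physical constraints are
\begin{gather}
\E_\eta[q(s,s'\mid x)]=0\quad\text{for every state }s',\tag{B}\label{B}\\
\int p(\theta,s,x)\,\lambda(\td\theta)=x\quad\eta\text{-a.s.},\qquad R(\theta)\le G\quad\text{for every }\theta.\tag{S}\label{S}
\end{gather}
Condition \eqref{B} equates the flows into and out of each state. Section~\ref{sec:interp} relates these constraints to stationary policies, which may depend on history.

A \emph{screening mechanism} satisfies \eqref{B}, \eqref{S}, and the participation and incentive constraints
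\[
R(\theta)-\omega(\theta)P(\theta)\ge\max\{0,\ R(\theta')-\omega(\theta)P(\theta')\}\quad\text{for all }\theta,\theta'.
\]
The designer maximizes welfare $\int(Ru-Pc)\,\td\lambda$ over screening mechanisms, and $W^*$ denotes her value. The \emph{tiers} of a mechanism are the distinct pairs $(R(\theta),P(\theta))$ other than $(0,0)$.

The model of MS has an idle working state of quality $1$, left at rate $\rho$, and an active broken state of quality $0$, left at rate $x$. Then $G$ is the uptime $Q$, and the triples $(R,P,Q)$ permitted by \eqref{B} and \eqref{S} are exactly theirs: $\rho Q=\int P\,\td\lambda$, $R\le Q$ and $P\le1-Q$.

\subsection{Discussion of assumptions}

\paragraph{Common quality index:} Agents differ in how much they value quality, but they agree on the relative quality of states. Without this assumption, there is no finite bound on the number of tiers even for three states (Proposition~\ref{pr:multi}).

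\paragraph{Disposal:} Nothing changes if the designer may discard contributions, so that the equality in \eqref{S} becomes ``$\ge$''. The mechanisms we construct satisfy the equality, and our bounds on other mechanisms use only the inequality.

\subsection{Related models}

\paragraph{Screening with side constraints:} MS relate their problem to the sale of one good under a payment cap, as in \citet{CG}, and count the atoms of an extreme point. Similar counts appear in \citet{DKA}. We use the familiar representation of a one-dimensional mechanism as a mixture of posted prices \citep{Myerson}. Our additional step is to assign the prices in this mixture to states of the machine. It rests on a majorization inequality, of the kind studied by \citet{KMS}, and on the coupling theorem of \citet{Strassen}.

\paragraph{Constrained Markov decision problems:} Optimizing directly over stationary distributions is a standard method in dynamic market design; see \citet{Che}. \citet{BR} showed that a Markov decision problem with one constraint requires randomization in at most one state. Once prices have been assigned to states, our upper bound for $d=0$ is an instance of that principle. We give a direct proof, which needs no recurrence assumption and extends to nonlinear states.

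\section{Price mechanisms}\label{sec:prices}

Suppose that every agent starts with full access $G$ and can be excused from a unit of contribution by giving up $w$ units of access. The price may depend on the situation. The designer may also divide each agent's time in a situation into shares with different prices. At price $w$, a mass $F(w)$ of agents is willing to contribute.

\begin{definition}
A \emph{price plan} is a joint distribution of a situation $(s,x)$ and a price $w\in[0,\infty)$ whose marginal on situations satisfies \eqref{B}, and for which
\begin{align}
\E[F(w)\mid s,x]&\ge x\quad\text{a.s.},\label{supply}\\
\E[w]&\le G.\label{budget}
\end{align}
It is \emph{exact} if \eqref{supply} holds with equality and $w=0$ whenever $x=0$. The \emph{price mechanism} of an exact plan is
\[
p(\theta,s,x)=\Pr(w\ge\omega(\theta)\mid s,x),\qquad R(\theta)=G-\E\big[w\one_{[w<\omega(\theta)]}\big].
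\]
\end{definition}

Inequality \eqref{budget} says that an agent can afford to buy every exemption. In a price mechanism, type $\theta$ obtains
\begin{equation}\label{payoff}
u(\theta)\big(G-\E[\min(w,\omega(\theta))]\big).
\end{equation}
The social cost of posting price $w$ is therefore $C(w)=\int\min(uw,c)\,\td\lambda$.

\begin{theorem}\label{th:prices}
Every price mechanism is a screening mechanism. For every screening mechanism, there is a price mechanism with the same distribution of situations in which every type is weakly better off. Moreover,
\begin{equation}\label{program}
W^*=\max_{\text{price plans}}\E[\bar u\,g_s-C(w)],
\end{equation}
and the maximum is attained by an exact plan.
\end{theorem}
\noindent(Proofs not given in the text are in Section~\ref{sec:proofs}.)

The theorem rests on the following representation. Because it keeps track of the number of tiers, it also underlies our lower bounds.

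\begin{lemma}\label{le:rep}
For every screening mechanism there are a price plan with the same distribution of situations and a number $R_0\in[0,G-\E[w]]$ such that each type's payoff is $u(\theta)V(\omega(\theta))$, where
\[
V(\omega)=R_0+\E[(w-\omega)^+].
\]
If the mechanism has at most $k$ tiers, then the plan uses at most $k-\one_{[R_0>0]}$ positive prices.
\end{lemma}

\section{Optimal membership tiers}\label{sec:tiers}

\subsection{Characterizing the optimum}

A price mechanism with $k$ positive prices sorts agents into at most $k+1$ groups, according to which exemptions they buy. Those who buy all of them receive $(G-\E[w],0)$, which is the outside option when \eqref{budget} binds. Counting tiers therefore amounts to counting prices.

\begin{theorem}\label{th:tiers}
For every machine and every population, there is an optimal price mechanism with at most $T(m,d)$ tiers.

If $d=0$, it can be chosen so that contributions depend only on the current state and each visited state has a single price, with at most one exception. The exceptional state has two prices, and can occur only if \eqref{budget} binds.
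\end{theorem}

With a linear technology, then, the designer ranks the states by their prices, and each agent contributes in those states whose price is at least his $\omega$. Duties are nested, and outside at most one state they are all-or-nothing.

In the binary model, we can add that the top tier always contributes fully. The theorem of MS asserts this only when two tiers are offered.

\begin{corollary}
In the model of MS, if $W^*>0$, some optimal mechanism has at most two tiers and assigns $(Q,1-Q)$ to a positive mass of agents.
\end{corollary}
\begin{proof}
Take the plan from Theorem~\ref{th:tiers}, and use linearity to rewrite it so that $x=F(w)$. Suppose the event that the machine is broken and $F(w)=0$ has probability $z>0$. Then $z<1$, since $W^*>0$. Conditioning on the complement of this event preserves \eqref{B}, \eqref{supply} and \eqref{budget}, and yields welfare at least $W^*/(1-z)$, a contradiction. Hence the lowest price in the broken state has $F(w)>0$. The types with $\omega\le w$ receive $(Q,1-Q)$.
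\end{proof}

\subsection{Tightness}

The bound cannot be lowered for any $m$ and $d$, even if the designer would settle for a small share of optimal welfare.

\begin{theorem}\label{th:tight}
Let $m\ge1$, $0\le d\le m$ and $\varepsilon>0$. There are a finite type space and a machine with one idle state and $m$ active states, $d$ of them nonlinear, such that $W^*>0$ and every screening mechanism with fewer than $T(m,d)$ tiers has welfare at most $\varepsilon W^*$.
\end{theorem}

The construction explains the formula for $T$. The machine generates barely enough access to pay for its own upkeep, so contributions must be raised as cheaply as possible. This takes one price in each linear state. It takes two in each nonlinear state, where the efficient contribution level lies between the levels that single prices can elicit. The small surplus of access must then reach the agents who value it most. If $d=0$, this takes one further tier, which asks for no contributions. If $d\ge1$, the surplus is better spent on occasionally running one nonlinear state at a second contribution level, which takes two further prices.

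The common quality index is also indispensable. We show this by embedding a two-good monopoly problem of \citet{DDT}.

\begin{proposition}\label{pr:multi}
Suppose that usage benefits may vary arbitrarily across types and states, and that a tier specifies usage in each state. There are a three-state machine with $m=1$ and $d=0$ and a population for which positive welfare is attainable, but every screening mechanism with finitely many tiers has welfare zero.
\end{proposition}

\section{Mechanisms with few tiers}\label{sec:few}

By Theorem~\ref{th:tight}, no fixed number of tiers secures a positive share of $W^*$ in all environments. The machines in that theorem are worthless when neglected. We now suppose instead that the machine has average quality $G_0>0$ under some stationary distribution with no contributions. For a platform, $G_0$ is the quality of recommendations made without any exploration. We normalize units so that $g_s\le1$.

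\begin{theorem}\label{th:few}\leavevmode
\begin{enumerate}
\item Suppose that $G_0>0$ and $\omega(\theta)\le\bar\omega$ for all $\theta$. Let $k\ge2$ and $\delta=(1+\bar\omega)^{1/(k-1)}-1$. For every screening mechanism, there is one with at most $k$ tiers which gives every type at least the share $G_0/(G_0+2\delta)$ of his original payoff.
\item For every $k\ge1$, there are a machine with $d=0$ and all qualities in $[1/3,1]$, and a population with $\omega\le1/2$, such that $W^*>0$ and every screening mechanism with at most $k$ tiers has welfare at most $\big(1-\frac1{200k}\big)W^*$.
\end{enumerate}
\end{theorem}

Since $\delta\sim\log(1+\bar\omega)/k$, the relative loss in part 1 is $O(1/k)$. The constant depends only on $G_0$ and $\bar\omega$, and not on the number of states or the technology. Part 2 shows that the order is exact already for $G_0\ge1/3$ and $\bar\omega=1/2$. We have not optimized the constants.

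\section{Model interpretation}\label{sec:interp}

\subsection{Stationary policies}

Consider any policy which induces a stationary process $(s_t,x_t)$ with jump intensities $q(s_t,\cdot\mid x_t)$. Let $\eta$ be the law of $(s_t,x_t)$, and let $p$ be expected contributions given the situation. Stationarity equates the expected numbers of entries to and exits from each state per unit of time, which is \eqref{B}. Condition \eqref{S} follows by taking expectations. Our formulation thus covers history-dependent policies.

Conversely, let $\eta$ satisfy \eqref{B}, and write $e(s,x)=-q(s,s\mid x)$. Whenever the machine enters $s$, draw $x$ from the distribution proportional to $e(s,x)\,\eta(s,\td x)$, and hold it until the next jump. By \eqref{B}, the inflow to $(s,\td x)$ under $\eta$ is $e(s,x)\,\eta(s,\td x)$, which equals the outflow. So $\eta$ is a stationary distribution of this policy. Usage $R(\theta)$ is delivered by granting the share $R(\theta)/G$ of full access at all times (or none if $G=0$).

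\subsection{Application: A catalog of products}

A platform carries $m$ products, and the state $s\in\{0,\dots,m\}$ counts those about which it is informed. Quality is $s/m$. Information about each product expires independently at rate $\rho/m$, so the state falls by one at rate $\rho s/m$. In states $s<m$, exploration raises the state by one at rate $x$, and state $m$ is idle. The case $m=1$ is the model of MS.

\begin{proposition}\label{pr:catalog}
Let $m\ge1$, $\rho\ge1$, $u\equiv1$ and $F(w)=1-e^{-\sqrt w}$. It is optimal to post a single price $w_s$ in each state $s$, where $w_0>w_1>\dots>w_m=0$ and $\E[w]<G$. This mechanism has $m+1$ tiers, and no optimal mechanism has fewer.
\end{proposition}

Each user chooses a setting $j\in\{0,\dots,m\}$ and explores whenever the platform is informed about fewer than $j$ products. Higher settings earn more access. Setting $0$ grants some access and requires no exploration. The proof shows that every optimal finite menu has such a tier, even when $m=1$. Theorem 2 of MS, which states that the lower tier has a strictly positive contribution, should therefore be read as allowing a zero contribution, as their appendix does.

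The decreasing hazard rate of $F$ makes costly screening worthwhile here, as in \citet{HR}. The optimality equations in the proof are of the kind used to control the service rate of a queue \citep{GH}.

\section{Proofs}\label{sec:proofs}

We write $\pi_j=\Pr(s=j)$ and $\E[Y;A]=\E[Y\one_A]$. We use two standard facts.

\emph{Strassen's theorem} (\citealp{Strassen}; \citealp[Theorem 4.A.5]{SS}). If $X$ and $Y$ are integrable random variables with $\E(X-a)^+\le\E(Y-a)^+$ for all real $a$, then they can be coupled so that $\E[Y\mid X]\ge X$.

\emph{Richter's theorem} \citep{Richter}. The mean of an integrable random vector in $\mathbf R^n$ is a convex combination of finitely many of its values, which may be taken at points of any given set of probability one.

\subsection{Proof of Lemma~\ref{le:rep}}

For $\omega\ge0$, let
\[
V(\omega)=\max\Big\{0,\ \sup_{\theta'}\big(R(\theta')-\omega P(\theta')\big)\Big\}.
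\]
By the participation and incentive constraints, type $\theta$ obtains $u(\theta)V(\omega(\theta))$. The function $V$ is convex, nonincreasing and $1$-Lipschitz, with values in $[0,G]$. Let $R_0=\lim_{\omega\to\infty}V(\omega)$. Define a probability measure $\tau$ on $[0,\infty)$ by $\tau((\omega,\infty))=-V'(\omega+)$, placing any remaining mass at $0$. Then
\[
V(\omega)=R_0+\int(w-\omega)^+\,\tau(\td w),\qquad R_0+\int w\,\td\tau=V(0)\le G.
\]
If there are at most $k$ tiers, $V$ is the maximum of zero and at most $k$ affine functions, so it has at most $k$ kinks. If also $R_0>0$, the zero function is never the maximum, and there are at most $k-1$ kinks. On $(0,\infty)$, $\tau$ is concentrated on the kinks, which gives the count of prices.

It remains to couple $\tau$ with $\eta$ so that \eqref{supply} holds. Let $w(\cdot)$ be a nonincreasing function on $(0,1)$ with law $\tau$ under Lebesgue measure. Since $-P(\theta)$ is a subgradient of $V$ at $\omega(\theta)>0$, we have $P(\theta)\le\tau([\omega(\theta),\infty))$. The set $\{v:w(v)\ge\omega(\theta)\}$ is an initial interval of length $\tau([\omega(\theta),\infty))$. Hence, for $b\in[0,1]$,
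\[
\min(P(\theta),b)\le\int_0^b\one_{[w(v)\ge\omega(\theta)]}\,\td v .
\]
Fix a real $a$, and let $b=\eta(x>a)$. Type $\theta$ contributes at most $\min(P(\theta),b)$ in total on the event $\{x>a\}$. By \eqref{S},
\begin{align*}
\E_\eta(x-a)^+&\le\int\min(P(\theta),b)\,\lambda(\td\theta)-ab\\
&\le\int_0^b\big(F(w(v))-a\big)\,\td v\le\int(F(w)-a)^+\,\tau(\td w).
\end{align*}
Strassen's theorem gives a pair $(X,Y)$ with the laws of $x$ and $F(w)$ such that $\E[Y\mid X]\ge X$. Draw $(s,x)$ from $\eta$, then $Y$ from its conditional law given $X=x$, and then $w$ from $\tau$ conditional on $F(w)=Y$. The resulting plan has the required properties. \qed

\subsection{Proof of Theorem~\ref{th:prices}}

In a price mechanism, $\int p\,\td\lambda=\E[F(w)\mid s,x]=x$, and $p$ vanishes in idle states. By \eqref{budget}, $0\le R\le G$. A type $\theta$ who reports $\theta'$ obtains $u(\theta)$ times
\[
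G-\E\big[w\one_{[w<\omega(\theta')]}+\omega(\theta)\one_{[w\ge\omega(\theta')]}\big].
\]
This is maximized at $\theta'=\theta$, where the payoff is \eqref{payoff}. That payoff is nonnegative by \eqref{budget}. So the mechanism is a screening mechanism, and its welfare is the objective in \eqref{program}.

Any plan can be made exact by \emph{thinning}. In situation $(s,x)$, keep the price with probability $x/\E[F(w)\mid s,x]$, where $0/0=0$, and otherwise reset it to zero. Since $F(0)=0$, this makes \eqref{supply} an equality. Thinning only lowers prices, so it preserves \eqref{budget} and weakly raises \eqref{payoff}. It introduces no new positive price.

Given a screening mechanism, take the plan of Lemma~\ref{le:rep}. Then
\begin{equation}\label{Vbound}
V(\omega)=R_0+\E[w]-\E[\min(w,\omega)]\le G-\E[\min(w,\omega)].
\end{equation}
Thinning this plan yields the dominating price mechanism. It follows that $W^*$ is the supremum in \eqref{program}.

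For attainment, note that plans exist: take $x=w=0$ and a stationary distribution of $q(\cdot,\cdot\mid0)$. The set of plans is tight, because $\E[w]\le\max_sg_s$. It is also weakly closed. Indeed, \eqref{B} involves bounded continuous functions, and $\E[w]$ is lower semicontinuous. Condition \eqref{supply} says that $\E[(F(w)-x)\varphi(s,x)]\ge0$ for all continuous $\varphi\ge0$, and these integrands are bounded and upper semicontinuous. Since $C$ is bounded and continuous, a maximizer exists, and thinning makes it exact. \qed

\subsection{Proof of Theorem~\ref{th:tiers}}

\paragraph{Step 1: A finite program.} Call $(s,x,\sigma)$ an \emph{action} if $(s,x)$ is a situation and $\sigma$ is a finitely supported price distribution with $\int F\,\td\sigma=x$, concentrated at zero if $x=0$.

Start from an optimal exact plan. Apply Richter's theorem to the following function of the situation:
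\[
\big(q(s,\cdot\mid x),\ g_s,\ \E[w\mid s,x],\ \E[C(w)\mid s,x]\big).
\]
Then apply it to $(F(w),w,C(w))$ within each of the finitely many selected situations. We obtain an optimal plan which is a mixture of finitely many actions. In each linear state, split every action $(s,x,\sigma)$ into single-price actions, with price $w$, contribution $F(w)$ and relative weight $\sigma(\{w\})$. Because the rates are affine, this preserves \eqref{B}.

Now optimize over the weights on this finite list of actions and a slack variable $R_0\ge0$. The constraints are \eqref{B}, the requirement that the weights sum to one, and $R_0+\E[w]=G$. This is a linear program on a nonempty polytope. Each feasible point is an exact plan, so the value is $W^*$.

\paragraph{Step 2: Counting at a vertex.} Take an optimal vertex, and let $n$ be the number of states it visits. The columns of the constraint matrix which belong to its positive variables are linearly independent. The balance equation of an unvisited state vanishes on these columns, because at the vertex it is a sum of nonnegative inflows equal to zero. The balance equations of the visited states therefore sum to zero on these columns. So the columns have rank at most $(n-1)+2$, and
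\begin{equation}\label{count}
\#\{\text{actions used}\}+\one_{[R_0>0]}\le n+1 .
\end{equation}
Each visited state uses at least one action. Hence each uses exactly one, except that one state may use two if $R_0=0$.

Recall that the number of tiers is at most the number of positive prices plus $\one_{[R_0>0]}$. If $d=0$, every action has a single price, which is zero in idle states. So \eqref{count} gives at most $m+1$ tiers. By linearity, the two actions in an exceptional state can be merged into one situation with their average contribution. This changes neither $R$ nor $P$, and proves the second assertion.

\paragraph{Step 3: Nonlinear states.} Let $d\ge1$, and retain only the actions used in Step 2. At most $d+1$ of them are in nonlinear states. For each such action $(s,x,\sigma)$, replace its weight by separate weights $z_w\ge0$ on the triples $(s,x,w)$ with $w$ in the support of $\sigma$, and add the equation $\sum_wz_w(F(w)-x)=0$.

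Feasible points of the new program are again exact plans, and they include the previous optimum. Every weight now carries a single price. At an optimal vertex visiting $n'$ states, the rank argument of Step 2 gives
\[
\#\{\text{positive weights}\}+\one_{[R_0>0]}\le n'+1+(d+1).
\]
At least $n'-m$ of the positive weights belong to idle states and carry price zero. So there are at most $m+d+2$ tiers. \qed

\subsection{Proof of Theorem~\ref{th:tight}}

\paragraph{Step 1: The environment.} Let $N=T(m,d)$. There are $N$ equally likely types, with $\omega_i=i^2$ for $i=1,\dots,N$. The constraints depend on preferences only through $\omega$, so we can postpone the choice of $u$. Write $i=i(w)=NF(w)\in\{0,\dots,N\}$ and $\xi=Nx$. Then $w\ge i^2$, and \eqref{supply} reads $\E[i\mid s,x]\ge\xi$. Let $H=m+d+1$, so that $H=N$ if $d=0$ and $H=N-1$ otherwise.

The states are $0,\dots,m$, with $g_s=s$. The first $m-d$ states are linear, the next $d$ are nonlinear, and state $m$ is idle. Assign the indices $1,\dots,m+d$ to the active states in increasing order, one to each linear state and two to each nonlinear state. If $d\ge1$, call $\{N-1,N\}$ the \emph{spare pair}.

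For a pair $\{a,a+1\}$, define
\[
L_a(\xi)=(2a+1)\xi-a(a+1),\qquad b_a(x)=L_a(\xi)\big(1-4|\xi-a-\tfrac12|\big)^+ .
\]
The pair's \emph{window} is the set where $|\xi-a-\frac12|<\frac14$. There $0<b_a\le L_a\le N^2$, and elsewhere $b_a=0$. Distinct pairs have disjoint windows. Define $f_s$ and $\Phi_s$ by
\[
(f_s(x),\Phi_s)=
\begin{cases}
(\xi,\,0),&s=0\text{ linear (with index 1)},\\
(2a\xi,\,a^2),&s\ge1\text{ linear with index }a,\\
(b_a(x),\,0),&s\text{ nonlinear with indices }a,a+1,\\
(0,\,0),&s=m.
\end{cases}
\]
Let $b(s,x)=b_{N-1}(x)$ if $d\ge1$ and $s=m-1$, and let $b(s,x)=0$ otherwise. Call a situation \emph{spare} if $b(s,x)>0$.

Set $M=4N^2$ and $\kappa=1/(5N^2)$, and take $0<\delta<\kappa M^{-m}$. The machine moves down one state at rate $s+\Phi_s$. It moves up one state at rate $f_s(x)$, except that in state $m-1$ the rate is $(1+\delta)f_s(x)+(1-\delta)b(s,x)$. All upward rates are at most $M$.

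\paragraph{Step 2: An identity.} For any distribution of $(s,x,w)$ satisfying \eqref{B} with $\E[w]<\infty$, let $A=\E[f_s(x);s=m-1]$, $B=\E[b(s,x)]$, and
\[
r(s,x)=\E[w\mid s,x]+\Phi_s-f_s(x)-b(s,x).
\]
By \eqref{B}, the upward flow $J_j$ out of a state $j<m$ equals $(j+1+\Phi_{j+1})\pi_{j+1}$. Summing over $j$ gives $\E[f_s+b]+\delta(A-B)=G+\E[\Phi_s]$, that is,
\begin{equation}\label{identity}
G-\E[w]=\delta(A-B)-\E[r].
\end{equation}
Also $J_j\ge\pi_{j+1}\ge J_{j+1}/M$ for $j<m-1$, and $J_{m-1}\ge A$. Therefore
\begin{equation}\label{flows}
\E[f_s(x);s=j]\ge M^{-m}A\quad\text{for every }j<m.
\end{equation}

\paragraph{Step 3: A good mechanism.} In a linear state with index $a$, post the price $a^2$. In a nonlinear state with indices $a,a+1$, divide time equally between the prices $a^2$ and $(a+1)^2$. Then $\xi=a+\frac12$ and the mean price is $L_a(\xi)$. If $d\ge1$, randomize in state $m-1$ between this action and the corresponding action for the spare pair, with the probabilities that make $A=B$. These probabilities are positive and do not depend on $\delta$. In state $m$, post price zero.

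In every situation used, $r=0$. All states have positive probability under the resulting stationary distribution. By \eqref{identity}, $G-\E[w]=\delta(A-B)\ge0$, so we have an exact plan. Let $v=G-\E[\min(w,\omega_H)]$ be type $H$'s payoff divided by $u_H$.

If $d=0$, then $v=\delta A>0$. If $d\ge1$, then $v=(2N-1)\Pr(w=N^2)>0$. In the latter case $v$ does not depend on $\delta$, because $\delta$ cancels from the average upward rate in state $m-1$.

\paragraph{Step 4: Bounds on $r$.} Take any screening mechanism and its representation from Lemma~\ref{le:rep}. Using $\xi\le\E[i\mid s,x]$, we get
\[
r\ge\E[w-i^2+D(i)\mid s,x],
\]
where
\begin{itemize}
\item $D(i)=i(i-1)$ in state $0$, if that state is linear;
\item $D(i)=(i-a)^2$ in any other linear state, with index $a$;
\item $D(i)=(i-a)(i-a-1)$ in the window of a nonlinear state's own pair $\{a,a+1\}$, and likewise with $a=N-1$ in a spare situation;
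\item $D(i)=i^2$ in all other situations.
\end{itemize}
Since $i$ is an integer, $r\ge0$.

Next, $(w-\omega_H)^+\le w-i^2+(i^2-H^2)^+$. The last term is nonzero only if $d\ge1$ and $i=N$. It then equals $2N-1$, while $D(N)\ge1$ outside spare situations. Thus
\begin{equation}\label{rent}
r\ge\kappa\,\E[(w-\omega_H)^+\mid s,x]\quad\text{outside spare situations.}
\end{equation}

Call an index $a$ \emph{missing} if $\Pr(i(w)=a)=0$. In that case $i^2\ge2ai-a^2+1$ almost surely. So if a member of the pair $\{a,a+1\}$ is missing, then in its window
\[
\E[w\mid s,x]\ge L_a(\xi)+\min(a+1-\xi,\ \xi-a)\ge L_a(\xi)+\tfrac14 .
\]
Since $L_a\le N^2$, in that window and in the state which uses the pair we have
\begin{equation}\label{window}
r\ge\E[w\mid s,x]-L_a(\xi)\ge\kappa\,\E[w\mid s,x]\ge\kappa\,b_a(x).
\end{equation}

We claim that
\begin{equation}\label{missing}
r\ge\kappa f_j(x)\text{ in state }j\quad\text{if an index assigned to }j\text{ is missing.}
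\end{equation}
For nonlinear $j$, this follows from \eqref{window} inside the window and from $r\ge0$ outside it. For linear $j\ge1$, we have $r\ge1$ and $f_j\le2N^2$. For linear $j=0$, we have $i(i-1)\ge i$ when $i\ne1$, so $r\ge\xi=f_0$.

\paragraph{Step 5: Mechanisms with too few tiers.} Suppose the mechanism has at most $N-1$ tiers.

First suppose that an index assigned to some state is missing. By \eqref{flows} and \eqref{missing}, $\E[r]\ge\kappa M^{-m}A$. By \eqref{identity},
\[
0\le R_0\le\delta(A-B)-\E[r]\le(\delta-\kappa M^{-m})A-\delta B .
\]
This forces $A=B=0$, and then $R_0=\E[r]=0$. Since $B=0$, spare situations have probability zero, and \eqref{rent} gives $V(\omega_H)=0$.

Now suppose that no assigned index is missing. If $d=0$, the plan uses $m=N-1$ positive prices with indices $1,\dots,m$. By Lemma~\ref{le:rep}, it uses no other positive price and $R_0=0$. Again $V(\omega_H)=0$.

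If instead $d\ge1$, a spare index must be missing, since there are at most $N-1$ positive prices. By \eqref{window}, inequality \eqref{rent} then holds in spare situations too. So \eqref{identity} gives
\[
\kappa V(\omega_H)\le R_0+\E[r]\le\delta A\le\delta M .
\]
When $d\ge1$, choose $\delta$ small enough that $\delta M/\kappa\le\varepsilon v/2$.

In all cases $V(\omega_H)\le\varepsilon v/2$. Finally, set $u_H=1$, $u_i=\varepsilon v/(2Nm)$ for $i\ne H$, and $c_i=u_i\omega_i$. Since $V\le G\le m$, any mechanism with at most $N-1$ tiers has welfare at most $\varepsilon v/N$. By Step 3, $W^*\ge v/N$. \qed

\subsection{Proof of Proposition~\ref{pr:multi}}

Consider selling two goods to an additive buyer whose values $v_1,v_2$ are independent with density $2(1-v)$ on $[0,1]$. A revenue-maximizing incentive-compatible and individually rational mechanism exists, and no mechanism with a finite menu attains its revenue (\citealp{DDT}; see also \citealp[Theorem 2 and Section 2]{Gon}). Let $\rho>0$ be that revenue. We may take the optimal mechanism to give type $(0,0)$ payoff zero, so that its payments lie in $[0,2]$.

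The machine has an active broken state and two idle working states. From the broken state, it moves to each working state at rate $x/2$. Each working state breaks at rate $\rho$. Type $(v_1,v_2)$ has contribution cost $1$, usage benefit $2v_j$ in working state $j$, and no benefit in the broken state. By \eqref{B}, the working states have a common probability $Q/2$, and $\int P\,\td\lambda=\rho Q$.

If $Q=0$, welfare is zero. If $Q>0$, let $R_j\le Q/2$ be usage in working state $j$. An agent's payoff is $Q$ times that of a buyer who receives good $j$ with probability $2R_j/Q$ and pays $P/Q$. A screening mechanism with $Q>0$ therefore yields a selling mechanism with revenue $\rho$, and must have infinitely many tiers.

Conversely, the optimal selling mechanism yields a screening mechanism with $Q=1/3$, since then $P\le2Q=1-Q$. Some type with $v_1,v_2<1$ receives a nonzero allocation, and all types with higher values for both goods obtain strictly positive payoffs. So welfare is positive. \qed

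\subsection{Proof of Theorem~\ref{th:few}}

\paragraph{Part 1.} By Theorem~\ref{th:prices}, we may start from a price mechanism. Lower all prices above $\bar\omega$ to $\bar\omega$, which leaves $F(w)$ and $\min(w,\omega(\theta))$ unchanged. Then round each price up to the grid $\{(1+\delta)^j-1:j=0,\dots,k-1\}$, whose largest point is $\bar\omega$. This preserves \eqref{supply}. It raises each price by at most $\delta(1+w)$, and hence the mean price by at most $\delta(1+G)\le2\delta$.

Give the rounded distribution weight $\alpha=G_0/(G_0+2\delta)$. Give the remaining weight to the plan with $x=w=0$ and average quality $G_0$. The mixture satisfies \eqref{B} and \eqref{supply}. Its value of $G-\E[w]$ is at least $-2\delta\alpha+(1-\alpha)G_0=0$, so it is a price plan. By the same calculation, its value of \eqref{payoff} is at least $\alpha$ times the original one for every type. Thinning gives a price mechanism with at most $k-1$ positive prices, and so at most $k$ tiers.

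\paragraph{Part 2.} Let $L=2k$ and $h=1/(4L)$. Put $t_i=4^{-i}$ for $0\le i\le L$, and $t_{L+1}=0$. Type $i\in\{1,\dots,L+1\}$ has mass $t_{i-1}-t_i$ and $\omega_i=ih\le1/2$. Let $i=i(w)$ be the number of types with $\omega\le w$, so that $1-F(w)=t_i$ and $\min(w,\omega_{L+1})\ge ih$.

State $0$ is idle, has quality $\frac12-\frac23h$, and moves to each of the active states $1,\dots,L$ at rate $1/L$. State $s\ge1$ has quality $\frac12+(s+\frac43)h$ and returns to $0$ at rate $e_s(x)=1+4^s(1-x)$. All rates are affine, and all qualities lie in $[1/3,1]$.

By \eqref{B}, $\E[e_s(x);s=j]=\pi_0/L$ for each $j\ge1$. Since $e_s\ge1$, this implies $\pi_0\ge1/2$. It also implies
\[
G=\tfrac12+h\,\E\big[s+\tfrac23-\tfrac23\,4^s(1-x);\ s\ge1\big].
\]
Posting the price $\omega_s$ in each state $s\ge1$ therefore gives an exact plan with $G-\E[w]=1/2$. Type $L+1$ then obtains $u_{L+1}/2$.

Now take a screening mechanism with at most $k$ tiers, and its representation from Lemma~\ref{le:rep}. By \eqref{Vbound},
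\[
V(\omega_{L+1})\le\tfrac12-h\,\E[r;s\ge1],\qquad r=\E[i\mid s,x]-s-\tfrac23+\tfrac23\,4^s(1-x).
\]
Let $z=4^st_i$. The quantity $i-s-\frac23+\frac23z$ is zero if $i=s$, and at least $(1+z)/8$ otherwise. For $i>s$ this is immediate. For $i=s-n$ with $n\ge1$, it is the inequality $13\cdot4^n\ge24n+19$. By \eqref{supply}, $4^s(1-x)\ge\E[z\mid s,x]$. It follows that $r\ge0$, and that $r\ge e_j(x)/8$ in every state $j\ge1$ with $\Pr(i(w)=j)=0$.

At least $L-k=k$ states have this property. Hence $\E[r;s\ge1]\ge k\pi_0/(8L)\ge1/32$, and $V(\omega_{L+1})\le\frac12-\frac1{256k}$.

Set $u_{L+1}=4^L$, which is the reciprocal of that type's mass. Set $u_i=1/(1000k)$ for the other types, and $c_i=u_i\omega_i$ for all. Then $W^*\ge1/2$, while welfare with at most $k$ tiers is at most
\[
\frac12-\frac1{256k}+\frac1{1000k}\le\frac12\Big(1-\frac1{200k}\Big).
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{pr:catalog}}

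Here $C'(w)=e^{-\sqrt w}$. Let $\Phi(y)=\max_{w\ge0}\,(yF(w)-C(w))$. The derivative of the maximand is $e^{-\sqrt w}\big(y/(2\sqrt w)-1\big)$, so the unique maximizer is $w=(y^+)^2/4$. The function $\Phi$ is continuous, vanishes for $y\le0$, and is strictly increasing for $y\ge0$.

\paragraph{Step 1: The optimality equations.} We seek $\gamma$ and $y_0,\dots,y_{m-1}$ such that, with $y_{-1}=y_m=0$,
\begin{equation}\label{bellman}
\gamma-\Phi(y_s)=\frac sm(1-\rho y_{s-1}),\qquad s=0,\dots,m.
\end{equation}
The equations for $s=m,\dots,1$ determine $y_{m-1},\dots,y_0$ as continuous functions of $\gamma$. These are all positive at $\gamma=0$ and all nonpositive at $\gamma=1$. So some $\gamma\in(0,1)$ satisfies the remaining equation $\gamma=\Phi(y_0)$, and then $y_0>0$.

Let $D_s$ be the common value in \eqref{bellman}, and let $v_s=1-\rho y_s$. Thus $D_0=0$ and $D_{s+1}=(s+1)v_s/m$. Suppose that $v_0\le0$. Then $D_1\le D_0$, so $y_1\ge y_0$ and $v_1\le v_0\le0$, which gives $D_2\le D_1$. Continuing in this way yields $y_m\ge y_0>0$, a contradiction. So $v_0>0$. Then $D_1>D_0$, so $y_1<y_0$ and $v_1>v_0>0$, which gives $D_2>D_1$. By induction,
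\[
1/\rho>y_0>y_1>\dots>y_m=0 .
\]

\paragraph{Step 2: Feasibility.} Post $w_s=y_s^2/4$ in state $s$, with $x_s=F(w_s)$. The resulting chain has a unique stationary distribution, which has full support. For $s<m$ we have $0<y_s<1/\rho\le1$, so
\[
x_s=1-e^{-y_s/2}>y_s/4>\rho w_s .
\]
Condition \eqref{B} says that $\E[x;s=j]=\rho\frac{j+1}m\pi_{j+1}$ for $j<m$. Summing gives $\rho G=\E[x]>\rho\,\E[w]$. So this is an exact plan, and \eqref{budget} is slack.

\paragraph{Step 3: Optimality.} Take any screening mechanism and its representation from Lemma~\ref{le:rep}. Its welfare is
\begin{align*}
R_0+\E[w]-\E[C(w)]&\le G-\E[C(w)]\\
&=\E\Big[\frac sm(1-\rho y_{s-1})+y_sx-C(w)\Big]\\
&\le\E\Big[\frac sm(1-\rho y_{s-1})+y_sF(w)-C(w)\Big]\le\gamma ,
\end{align*}
where the last three steps use \eqref{B}, \eqref{supply} and \eqref{bellman}. The mechanism of Step 2 attains $\gamma$, so it is optimal.

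For any optimal mechanism, all three inequalities are equalities. They force $w=w_s$ and $x=x_s$ almost surely, so its plan is the one in Step 2. They also force $R_0=G-\E[w]>0$. The plan has $m$ positive prices, so by Lemma~\ref{le:rep} the mechanism has at least $m+1$ tiers. If it has finitely many, then $R_0=\lim_{\omega\to\infty}V(\omega)>0$ implies that one of them requires no contribution. \qed

\end{document}
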